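# The SU(1,1) symmetry of the immediate exchange model is conservation of wealth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ginkel, Redig and Sau proved that the immediate exchange model with Beta(s,t) exchange fractions has a discrete dual, that this dual is self-dual, and that both processes have full SU(1,1) symmetry. They also determined the stationary distributions. We give a short, self-contained proof for all s,t > 0. One binomial expansion shows that the discrete transition matrix and its transpose both represent the continuous transition operator, in two normalisations of the monomials. The raising symmetry, the lowering symmetry and self-duality then all follow from the fact that an exchange conserves x+y.

## 1. The theorem

Fix $s,t>0$ and put $a=s+t$. Write $\mathbb N=\{0,1,\dots\}$ and $(r)_n=r(r+1)\cdots(r+n-1)$.

**The continuous model.** Two agents have wealth $z=(x,y)\in[0,\infty)^2$. They give each other independent Beta$(s,t)$ fractions $U,V$ of their wealth. The transition operator is

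$$Pf(x,y)=\mathbb E\, f\big((1-U)x+Vy,\ (1-V)y+Ux\big).$$

**The discrete model.** The state is $\xi=(n,m)\in\mathbb N^2$, and we write $|\xi|=n+m$. It jumps to $(n-k+l,\ m-l+k)$ with probability $w(n,k)\,w(m,l)$, where

$$w(n,k)=\binom nk\frac{(s)_k\,(t)_{n-k}}{(a)_n},\qquad 0\le k\le n,$$

is the beta-binomial law. Let $Q$ be the resulting transition matrix.

Exchanges occur at rate one. This gives processes $Z_\tau$ and $\xi_\tau$ with generators $P-I$ and $Q-I$.

**Duality functions.** For $\xi=(n,m)$ and $\eta=(n',m')$, put

$$d_\xi(x,y)=\frac{x^ny^m}{(a)_n(a)_m},\qquad \pi(\xi)=\frac{(a)_n(a)_m}{n!\,m!},$$

$$D(\xi,\eta)=\frac{n'!}{(n'-n)!\,(a)_n}\cdot\frac{m'!}{(m'-m)!\,(a)_m},$$

with $D(\xi,\eta)=0$ unless $n\le n'$ and $m\le m'$.

**The SU(1,1) generators.** Summed over the two agents, the discrete generators are

$$\begin{aligned}
K^+f(n,m)&=(a+n)f(n+1,m)+(a+m)f(n,m+1),\\
K^-f(n,m)&=nf(n-1,m)+mf(n,m-1),\\
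K^0f(n,m)&=(a+n+m)f(n,m).
\end{aligned}$$

The continuous generators are

$$\mathcal K^+=x+y,\qquad \mathcal K^-=x\partial_x^2+a\partial_x+y\partial_y^2+a\partial_y,\qquad \mathcal K^0=a+x\partial_x+y\partial_y .$$

(In [1], $x\partial_x$ is misprinted as $x$ in $\mathcal K^0$. The operator as printed sums to $a+\mathcal K^+$, so it is covered too.)

**Measures.** Let $\gamma_\theta$ be the product of two Gamma laws with shape $a$ and scale $\theta$. For $\sigma\ge0$, let $\beta_\sigma$ be the law of $(\sigma\varepsilon,\sigma(1-\varepsilon))$, where $\varepsilon\sim\mathrm{Beta}(a,a)$.

**Theorem** (van Ginkel–Redig–Sau [1]). *For all $s,t>0$:*

**(a) Duality.** *For all $\xi$, $z$ and $\tau\ge0$, we have $\mathbb E_z\,d_\xi(Z_\tau)=\mathbb E_\xi\,d_{\xi_\tau}(z)$.*

**(b) Full SU(1,1) symmetry.** *For $\alpha\in\{+,-,0\}$,*

$$QK^\alpha=K^\alpha Q,\qquad P\mathcal K^\alpha=\mathcal K^\alpha P .$$

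*The first identity holds on all functions on $\mathbb N^2$. The second holds on polynomials and extends to the closure of $\mathcal K^\alpha$ in $L^2(\gamma_\theta)$.*

**(c) Self-duality.** *For all $\xi$, $\eta$ and $\tau\ge0$, we have $\mathbb E_\xi D(\xi_\tau,\eta)=\mathbb E_\eta D(\xi,\eta_\tau)$, where $\eta_\tau$ is the discrete process started at $\eta$.*

**(d) Stationary laws.** *For $0<\theta<1$, the product law proportional to $\theta^{|\xi|}\pi(\xi)$ is reversible for the discrete model. The continuous model started at $(x,y)$ converges in law to $\beta_{x+y}$. Its invariant probability measures are exactly the mixtures of the $\beta_\sigma$, and these include every $\gamma_\theta$.*

This comprises Theorems 4.1, 6.1 and 6.2 of [1], its Proposition 5.1, and the self-duality of its Section 6. The case $s=t=1$ is the model of Heinsalu and Patriarca [9], whose Gamma equilibrium was established by Katriel [10].

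## 2. Earlier proofs, and what is new

The difficult part of [1] is (b), from which (c) is deduced. I know of three earlier routes.

1. **Hypergeometric functions.** In [1], $QK^+=K^+Q$ is proved by a long computation with ${}_2F_1$ functions. Detailed balance and an adjoint calculation then give $K^-$. Self-duality follows by applying $\exp(K^+)$ to a diagonal duality function, using the method of [6].

2. **Thermalisation and lumping.** The simplest written proof I know for this model is that of Redig and Sau [2, Theorems 2.1 and 3.1]. They lift the chain to $\mathbb N^4$ and realise the splitting of wealth as the infinite-time limit of two inclusion processes. They import the SU(1,1) symmetry of those processes and show that it survives exchange and lumping back to $\mathbb N^2$. Self-duality again uses reversibility and [6].

3. **Consistency.** Carinci, Giardinà and Redig [3] characterise commutation with $K^-$ as consistency under random removal of a particle. They show that for reversible systems it is equivalent to self-duality. One can apply this here by realising $Q$ with labelled particles that move independently given $U,V$; see [4] for these particle systems. One must then check reversibility, take adjoints to obtain $K^+$, and establish (a) separately.

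**What is new** is the derivation of (b) and (c) from conservation of wealth. The operator $P$ trivially commutes with multiplication by any function of $x+y$. The matrices $K^+$, $(K^-)^{\mathsf T}$ and $D$ represent three such multiplications, so each of the three required identities takes one line.

The only substantive calculation left is the binomial expansion that already proves (a) in [1]. We carry it out in a form that also displays reversibility. The proof uses no hypergeometric identity, auxiliary process, thermalisation, lumping, Lie bracket relation or general duality theorem.

Several ingredients have precedents:

- The relation $\mathcal K^\alpha d=K^\alpha d$ below is standard in the algebraic approach of [6]. In [1] it carries the raising symmetry from the discrete model to the continuous one. We use it in the opposite direction, because on the continuous side that symmetry is obvious.
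- Describing exchange models by their action on polynomial coefficients is well known, and is central to [4, 5].
- Exponential generating functions are used to connect duality and self-duality in [7].
- The Beta limit in (d) also follows from the work of Chamayou and Letac [8] on random stochastic matrices. We prove it by the standard contraction argument and claim no novelty for that step.

## 3. Proof of duality, symmetry and self-duality

We use Euler's beta integral in the form

$$\mathbb E\big[U^l(1-U)^i\big]=\frac{(s)_l\,(t)_i}{(s+t)_{i+l}},\qquad U\sim\mathrm{Beta}(s,t).\tag{1}$$

Besides $d_\xi$, we need a second normalisation of the monomials:

$$p_\xi(x,y)=\frac{x^ny^m}{n!\,m!}=\pi(\xi)\,d_\xi(x,y).$$

Regard $d=(d_\xi)$ and $p=(p_\xi)$ as column vectors of functions. Matrices such as $Q$, $K^\alpha$ and $D$ act on the index $\xi$. Operators in $(x,y)$, such as $P$, act entry by entry. By linearity the two actions commute. Each row and column of $Q$ has finitely many nonzero entries, so every product of matrices below involves only finite sums.

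### Step 1. One expansion

Let

$$B(\xi,\eta)=\sum\frac{(t)_i\,(t)_j\,(s)_k\,(s)_l}{i!\,j!\,k!\,l!},$$

where the sum is over $i,j,k,l\in\mathbb N$ with $\xi=(i+k,\ j+l)$ and $\eta=(i+l,\ j+k)$. Here the agents keep $i,j$ and give away $k,l$.

For $\xi=(n,m)$, the summand equals $\pi(\xi)w(n,k)w(m,l)$. Swapping $k$ and $l$ shows that $B$ is symmetric. Hence

$$\pi(\xi)Q(\xi,\eta)=B(\xi,\eta)=\pi(\eta)Q(\eta,\xi).\tag{2}$$

The binomial theorem, independence of $U$ and $V$, and (1) give

$$\begin{aligned}
Pp_\xi&=\sum_{\substack{i+k=n\\ j+l=m}}\frac{\mathbb E\big[((1-U)x)^i\,(Vy)^k\,((1-V)y)^j\,(Ux)^l\big]}{i!\,k!\,j!\,l!}\\
&=\sum_{\substack{i+k=n\\ j+l=m}}\frac{(t)_i\,(t)_j\,(s)_k\,(s)_l}{i!\,j!\,k!\,l!}\cdot\frac{x^{i+l}\,y^{j+k}}{(a)_{i+l}\,(a)_{j+k}}
=\sum_\eta B(\xi,\eta)\,d_\eta .
\end{aligned}$$

Substituting each side of (2) in turn, we get

$$Pd=Qd,\qquad Pp=Q^{\mathsf T}p.\tag{3}$$

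### Step 2. Conservation of wealth

An exchange does not change $x+y$. So for any function $g$,

$$P\big[g(x+y)\,f\big]=g(x+y)\,Pf.\tag{4}$$

In one variable we have

$$x\,\frac{x^n}{(a)_n}=(a+n)\frac{x^{n+1}}{(a)_{n+1}},\qquad x\,\frac{x^n}{n!}=(n+1)\frac{x^{n+1}}{(n+1)!},$$

$$e^x\frac{x^n}{(a)_n}=\sum_{n'\ge n}\frac{n'!}{(n'-n)!\,(a)_n}\cdot\frac{x^{n'}}{n'!}.$$

In two variables these read

$$(x+y)\,d=K^+d,\qquad (x+y)\,p=(K^-)^{\mathsf T}p,\qquad e^{x+y}\,d=Dp.\tag{5}$$

Apply $P$ to both sides of each identity, using (3) and (4). The series $Dp$ has nonnegative terms, so $P$ may be applied term by term. The result is

$$QK^+d=K^+Qd,\qquad Q^{\mathsf T}(K^-)^{\mathsf T}p=(K^-)^{\mathsf T}Q^{\mathsf T}p,\qquad QDp=DQ^{\mathsf T}p.$$

For example, the first computation in full is

$$QK^+d=(x+y)\,Qd=(x+y)\,Pd=P\big[(x+y)\,d\big]=K^+Pd=K^+Qd .$$

Comparing coefficients of monomials gives

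$$QK^+=K^+Q,\qquad QK^-=K^-Q,\qquad QD=DQ^{\mathsf T}.\tag{6}$$

### Step 3. Reading off (a), (b) and (c)

Iterating (3) and (6) gives $P^rd=Q^rd$ and $Q^rD=D(Q^{\mathsf T})^r$ for all $r\in\mathbb N$. Averaging over the Poisson$(\tau)$ number $r$ of exchanges proves (a) and (c).

Since $Q$ conserves $|\xi|$, it commutes with $K^0$. Together with (6), this proves the discrete half of (b).

For the continuous half, note that $\mathcal K^\alpha d=K^\alpha d$. For $\alpha=+$ this is (5), and for $\alpha=0$ it is homogeneity of $d_\xi$. For $\alpha=-$ it follows from $(x\partial_x^2+a\partial_x)x^n=n(a+n-1)x^{n-1}$. Therefore

$$P\mathcal K^\alpha d=K^\alpha Qd=QK^\alpha d=\mathcal K^\alpha Pd.$$

The $d_\xi$ span the polynomials, so $P$ and $\mathcal K^\alpha$ commute on polynomials. The passage to the $L^2$ closure is given at the end of the next section.

## 4. Proof of the statements on stationary laws

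**Reversibility.** Multiply (2) by $\theta^{|\xi|}$, which equals $\theta^{|\eta|}$ whenever $B(\xi,\eta)\ne0$. This is detailed balance.

**Invariance.** Formula (1), applied to Beta$(a,a)$, gives

$$\int d_\xi\,\mathrm d\beta_\sigma=\frac{\sigma^{|\xi|}}{(2a)_{|\xi|}}.$$

This depends only on $|\xi|$, which $Q$ conserves. So $Pd=Qd$ shows that $\beta_\sigma P$ and $\beta_\sigma$ have the same moments. Both live on the compact segment $x+y=\sigma$, so they are equal by the Weierstrass approximation theorem.

Thus every mixture of the $\beta_\sigma$ is invariant. The law $\gamma_\theta$ is such a mixture, because the substitution $(x,y)=(\sigma\varepsilon,\sigma(1-\varepsilon))$ gives

$$(xy)^{a-1}e^{-(x+y)/\theta}\,\mathrm dx\,\mathrm dy=\sigma^{2a-1}e^{-\sigma/\theta}\,\mathrm d\sigma\cdot\big(\varepsilon(1-\varepsilon)\big)^{a-1}\mathrm d\varepsilon .$$

**Convergence.** On the segment $x+y=\sigma$, an exchange maps $x$ to $(1-U-V)x+V\sigma$. Run two copies with the same clock and the same fractions. Start one at a given point of the segment and the other from $\beta_\sigma$.

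Put $\rho=\mathbb E|1-U-V|$. Since $0<U,V<1$ almost surely, $\rho<1$. The first coordinates of the two copies satisfy

$$\mathbb E|X_\tau-X'_\tau|\le\sigma\sum_{r\ge0}e^{-\tau}\frac{\tau^r}{r!}\rho^r=\sigma e^{-(1-\rho)\tau}.$$

The second copy is stationary, so the first converges in law to $\beta_\sigma$.

**Classification.** Let $\mu$ be an invariant probability measure, and let $f$ be bounded and continuous. Dominated convergence gives

$$\int f\,\mathrm d\mu=\lim_{\tau\to\infty}\int\mathbb E_z f(Z_\tau)\,\mu(\mathrm dz)=\int\Big(\int f\,\mathrm d\beta_{x+y}\Big)\,\mu(\mathrm dz).$$

So $\mu$ is a mixture of the $\beta_\sigma$. This proves (d). The moment condition imposed in [1] is not needed.

**The $L^2$ extension in (b).** By invariance and Jensen's inequality, $P$ is a contraction on $L^2(\gamma_\theta)$. By (3), it preserves polynomials. Suppose that polynomials $f_r$ satisfy $f_r\to f$ and $\mathcal K^\alpha f_r\to h$ in $L^2(\gamma_\theta)$. Then $Pf_r\to Pf$ and $\mathcal K^\alpha Pf_r=P\mathcal K^\alpha f_r\to Ph$. So $P$ preserves the domain of the closure of $\mathcal K^\alpha$ and commutes with that closure. ∎

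## 5. Remarks on scope

**Unequal agents.** Redig and Sau [2, Theorem 3.1] extend the symmetry and self-duality to $U\sim\mathrm{Beta}(s,t_1)$ and $V\sim\mathrm{Beta}(s,t_2)$. The proof above covers this case. Replace $a$ by $s+t_1$ in the first variable and by $s+t_2$ in the second; the additive constant in $K^0$ plays no role. The numerator in $B$ becomes $(t_1)_i(t_2)_j(s)_k(s)_l$. It is still symmetric in $k$ and $l$, and the rest of Section 3 is unchanged.

**Many agents.** On a graph, the generator is a weighted sum of two-agent generators. The duality functions are products over vertices, and the symmetries are sums of one-vertex operators. So the generator identities extend edge by edge, exactly as in [1]. The scaling limit and the infinite-graph mixing statement of [1] (its Theorem 5.1 and Proposition 3.1) are separate results, which are neither used nor reproved here.
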